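# A Short Proof of the Outer Bound for Vector Gaussian Multiple Descriptions with Individual and Central Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Kleijn and Østergaard lower-bounded every weighted sum rate for $L$ descriptions of a vector Gaussian source under individual and central covariance constraints. Their proof rests on a matrix generalization of Costa's entropy power inequality. We prove the same bound, over a larger set of parameters, from the chain rule, the Gaussian maximum entropy bound and Shannon's entropy power inequality. The idea is to build the auxiliary variables from independent observations of the source and to apply Shannon's inequality to the posterior law. In the resulting parameters, the first-order conditions for maximizing the bound describe a Gaussian test channel. This gives a short proof that the bound is tight, both for scalar sources, as those authors showed, and for vector sources, as they conjectured.

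**Index Terms.** Entropy power inequality, Gaussian test channel, multiple descriptions, weighted sum rate.

## I. Introduction

A multiple description code represents a source by $L$ messages, some of which may be lost. We consider $L$ individual receivers, each of which gets one message, and a central receiver, which gets them all. The problem is to find the rates at which every receiver can meet its distortion constraint.

El Gamal and Cover [1] gave an achievable region for two descriptions, which was extended to $L$ descriptions in [2]. Ozarow [3] proved the converse for two descriptions of a scalar Gaussian source by introducing a noisy copy of the source. For vector Gaussian sources, Wang and Viswanath [4] found the minimum sum rate, and the rate region when $L=2$. Xu, Chen and Wang [5] extended the sum-rate result to tree-structured constraints. Chen [6] found the scalar rate region for every $L$ through a min-max problem.

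The closest work is that of Zhang, Kleijn and Østergaard [7], whose main theorem is an explicit lower bound on each weighted sum rate in the vector case. They obtain it from an extremal inequality for three entropies. That inequality is proved by simultaneous diagonalization, the matrix version of Costa's entropy power inequality (EPI) in [8], and a scalar optimization. The inequality of [8] was later found to fail in general and to hold in the commuting case [9], which is the case needed in [7]. The two proofs of that case discussed in [9] use a perturbation argument [8] and Courtade's strengthened EPI [10], respectively.

Our first contribution is a proof of the bound that needs none of these tools. We track the entropy of the source given some descriptions and some independent Gaussian observations. Between one weight and the next, exactly one observation is discarded. Shannon's EPI controls this step, and the resulting inequalities telescope. The argument is contained in Section III.

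Our second contribution is a proof of tightness. It replaces the optimality conditions and the scalar monotonicity analysis of [7] by a single maximization, and it works in every dimension. Tightness for vector sources was conjectured in the conclusion of [7], and we know of no earlier proof.

Several ingredients are borrowed. Chains of Ozarow-type auxiliary variables appear in [6], [7], [11], and the use of one variable per distinct weight is from [7]. Splitting a Gaussian observation into independent increments is the incremental channel device of [12]. Our bound for the central receiver is a form of the worst additive noise lemma [13], proved by the usual linear estimation argument. The test channel has the layered correlation of [7]. Combining first-order conditions with enhancement [14] follows [4], [5], [7].

We write $|\cdot|$ for the determinant, a superscript $t$ for the transpose, and $\succ$, $\succeq$ for the definite and semidefinite orders on symmetric matrices. $\mathrm{Cov}[x|v]$ is the covariance of $x-\mathbb E[x|v]$. Logarithms are natural. The textbook facts that we use are stated in Appendix A.

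## II. Problem Formulation and Main Results

### A. Problem Formulation

Let $x^n=(x[1],\dots,x[n])$ be i.i.d. $\mathcal N(0,K_x)$ vectors in $\mathbb R^N$, with $K_x\succ0$. Let $L\ge2$. Description $C_l$ is a function of $x^n$ taking at most $e^{nR_l}$ values. Put $C^l=(C_1,\dots,C_l)$, with $C^0$ empty. Given $D_0,\dots,D_L\succ0$, a rate vector is achievable if, for all large $n$, there are such descriptions with

$$
\frac1n\sum_{m=1}^n\mathrm{Cov}\big[x[m]\,\big|\,C_l\big]\preceq D_l\quad(1\le l\le L),\qquad
\frac1n\sum_{m=1}^n\mathrm{Cov}\big[x[m]\,\big|\,C^L\big]\preceq D_0. \tag{1}
$$

The rate region $\mathcal R$ is the closed convex hull of the achievable vectors. It lies in the nonnegative orthant and is closed under increasing a coordinate. It is therefore determined by the minima of $\sum_l\beta_lR_l$ for positive weights.

Relabel so that $\beta_1\ge\dots\ge\beta_L>0$. As in [7], put $\alpha_0=\beta_1-\beta_2$, and let $\alpha_1>\dots>\alpha_J$ be the distinct entries of $(\beta_2,\beta_2,\beta_3,\dots,\beta_L)$. The value $\alpha_j$ occupies a group of positions $G_j=\{M_{j-1}+1,\dots,M_j\}$, where $M_0=0$ and $M_J=L$. Thus

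$$
\sum_{l=1}^L\beta_lR_l=\alpha_0R_1+\sum_{j=1}^J\alpha_j\sum_{l\in G_j}R_l. \tag{2}
$$

### B. Gaussian Description Scheme

A *Gaussian test channel* is a list of vectors $u_l=x+w_l$, where $x\sim\mathcal N(0,K_x)$. The noises are zero-mean, jointly Gaussian and independent of $x$, and their joint covariance is positive definite. Write $u^l=(u_1,\dots,u_l)$. The following coding theorem is needed only for tightness.

**Lemma 2.1** ([2], [4]). *Suppose that a Gaussian test channel has $\mathrm{Cov}[x|u_l]\preceq D_l$ for $1\le l\le L$ and $\mathrm{Cov}[x|u^L]\preceq D_0$. Then $\mathcal R$ contains every vector such that*

$$
\sum_{l\in\mathcal S}R_l\ge\sum_{l\in\mathcal S}h(u_l)-h\big((u_l)_{l\in\mathcal S}\,\big|\,x\big)\qquad\text{for all }\mathcal S\subseteq\{1,\dots,L\}.
$$

Since conditioning reduces entropy, one such vector is

$$
R_l=h(u_l)-h(u_l|x,u^{l-1})=I(u_l;x,u^{l-1}). \tag{3}
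$$

### C. Outer Bound to the Rate Region

Let $\mathcal Q$ be the set of tuples $Q=(Q_1,\dots,Q_J)$ of $N\times N$ matrices with $Q_1\succ\dots\succ Q_J\succeq0$. For $Q\in\mathcal Q$, put $S_j(D)=(D^{-1}+Q_j)^{-1}$ and

$$
\Gamma_0=\alpha_1S_1(K_x),\qquad
\Gamma_j=(\alpha_j-\alpha_{j+1})(Q_j-Q_{j+1})^{-1}\quad(0<j<J),\qquad
\Gamma_J=\alpha_JS_J(D_0). \tag{4}
$$

Define

$$
F_j=\frac12\sum_{l\in G_j}\log\frac{|I+K_xQ_j|}{|I+D_lQ_j|}+\frac12\log\frac{|\Gamma_{j-1}|}{|\Gamma_j|},\qquad
F(Q)=\frac{\alpha_0}2\log\frac{|K_x|}{|D_1|}+\sum_{j=1}^J\alpha_jF_j. \tag{5}
$$

**Theorem 2.2.** *Every $(R_1,\dots,R_L)\in\mathcal R$ satisfies*

$$
\sum_{l=1}^L\beta_lR_l\ \ge\ \sup_{Q\in\mathcal Q}F(Q).
$$

*Proof.* This is proved in Section III.

To recover [7, Theorem 2.2], restrict $Q$ to

$$
\mathcal B=\{(N_1^{-1},\dots,N_J^{-1}):\ 0\prec\alpha_1N_1\prec\dots\prec\alpha_JN_J\}.
$$

This is a subset of $\mathcal Q$ because the $\alpha_j$ decrease. The first ratio in $F_j$ becomes $|K_x+N_j|/|D_l+N_j|$. Since $|U^{-1}\pm V^{-1}|=|V\pm U|/(|U||V|)$, the second becomes

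$$
\frac{|\Gamma_{j-1}|}{|\Gamma_j|}=
\begin{cases}
\dfrac{\alpha_1^N\,|K_x|\,|N_2-N_1|}{(\alpha_1-\alpha_2)^N\,|K_x+N_1|\,|N_2|}, & 1=j<J,\\[3ex]
\dfrac{(\alpha_{j-1}-\alpha_j)^N\,|N_{j-1}|\,|N_{j+1}-N_j|}{(\alpha_j-\alpha_{j+1})^N\,|N_j-N_{j-1}|\,|N_{j+1}|}, & 1<j<J,\\[3ex]
\dfrac{(\alpha_{J-1}-\alpha_J)^N\,|N_{J-1}|\,|D_0+N_J|}{\alpha_J^N\,|N_J-N_{J-1}|\,|D_0|}, & 1<j=J,\\[3ex]
\dfrac{|K_x|\,|D_0+N_1|}{|K_x+N_1|\,|D_0|}, & j=J=1.
\end{cases}
$$

Hence $\sup_{\mathcal B}F$ is, term by term, the bound of [7], both for $J>1$ and for $J=1$.

### D. Optimal Weighted Sum Rate

For tightness we make the customary assumption $D_l\prec K_x$, as in [4].

**Theorem 2.3.** *If $D_l\prec K_x$ for $1\le l\le L$, then*

$$
\min_{(R_1,\dots,R_L)\in\mathcal R}\ \sum_{l=1}^L\beta_lR_l=\sup_{\mathcal B}F=\sup_{\mathcal Q}F.
$$

*Proof.* This is proved in Section IV.

**Remark 2.4.** The case $N=1$ is the scalar rate region of [7, Theorem 2.7]. Theorem 2.3 also contains the conditional tightness result [7, Theorem 2.3], since a test channel with $\mathrm{Cov}[x|u_l]=D_l$ forces $D_l\prec K_x$.

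## III. Proof of Theorem 2.2

Write $g(M)=\frac n2\log|2\pi eM|$ for the entropy of $n$ independent $\mathcal N(0,M)$ vectors. If a Gaussian vector of covariance $\Gamma/b$ is observed in noise of covariance $\Gamma/(a-b)$, its posterior covariance is $\Gamma/a$. The following lemma compares a general conditional law with this example.

**Lemma 3.1.** *Let $a>b>0$ and $\Gamma\succ0$. Let $v$ be a random variable with $h(x^n|v)$ finite. Let $z^n$ be i.i.d. $\mathcal N(0,\Gamma/(a-b))$ and independent of $(x^n,v)$. Then*

$$
a\big[h(x^n|v,\,x^n+z^n)-g(\Gamma/a)\big]\le b\big[h(x^n|v)-g(\Gamma/b)\big].
$$

*Proof.* Both sides are averages over $v$, so it suffices to treat a vector $p$ having the conditional law of $x^n$ at one value of $v$. For almost every value, $p$ has finite entropy and finite second moments.

Put $d=nN$. Since $h(p|p+z^n)=h(p)+h(z^n)-h(p+z^n)$, dividing Shannon's EPI (Lemma A.1) by $e^{2(h(p)+h(z^n))/d}$ gives

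$$
e^{-\frac2dh(p|p+z^n)}\ge e^{-\frac2dh(p)}+e^{-\frac2dh(z^n)}. \tag{6}
$$

Let $r=\frac2d[h(p|p+z^n)-g(\Gamma/a)]$ and $s=\frac2d[h(p)-g(\Gamma/b)]$. Multiply (6) by $e^{2g(\Gamma)/d}$, and use $g(\Gamma/c)=g(\Gamma)-\frac d2\log c$. The result is

$$
ae^{-r}\ge be^{-s}+(a-b)\ge ae^{-bs/a},
$$

where the second inequality is convexity of the exponential. Thus $ar\le bs$. ∎

Now fix $Q\in\mathcal Q$ and descriptions satisfying (1). Put $Q_{J+1}=0$ and define

$$
o_j=(Q_j-Q_{j+1})^{1/2}x+z_j,\qquad y_j=(o_j,o_{j+1},\dots,o_J), \tag{7}
$$

where $z_1,\dots,z_J$ are standard Gaussian vectors, independent of each other and of the source. Then $y_j=H_jx+\tilde z_j$, with $\tilde z_j$ standard Gaussian and $H_j^tH_j=Q_j$. Apply (7) to each $x[m]$, with fresh noise, to obtain $y_j^n$.

For $l\in G_j$, the chain rule gives

$$
\begin{aligned}
nR_l&\ge I(C_l;x^n,y_j^n,C^{l-1})\\
&=I(C_l;y_j^n)+I(C_l;C^{l-1}|y_j^n)+h(x^n|y_j^n,C^{l-1})-h(x^n|y_j^n,C^l).
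\end{aligned} \tag{8}
$$

Estimating $y_j[m]$ by $H_j\mathbb E[x[m]|C_l]$ leaves an average error covariance at most $I+H_jD_lH_j^t$. Lemma A.2 therefore gives

$$
I(C_l;y_j^n)\ge\frac n2\log\frac{|I+H_jK_xH_j^t|}{|I+H_jD_lH_j^t|}=\frac n2\log\frac{|I+K_xQ_j|}{|I+D_lQ_j|}. \tag{9}
$$

Define $\delta_0=0$ and $\delta_j=\alpha_j\big[h(x^n|y_j^n,C^{M_j})-g(\Gamma_j/\alpha_j)\big]$ for $1\le j\le J$. We claim that

$$
\delta_{j-1}\le\alpha_j\big[h(x^n|y_j^n,C^{M_{j-1}})-g(\Gamma_{j-1}/\alpha_j)\big]. \tag{10}
$$

For $j=1$, both sides vanish by Lemma A.3. For $j>1$, we have $y_{j-1}=(o_{j-1},y_j)$, and $o_{j-1}$ is equivalent to an observation of $x$ in independent noise of covariance

$$
(Q_{j-1}-Q_j)^{-1}=\Gamma_{j-1}/(\alpha_{j-1}-\alpha_j).
$$

So (10) is Lemma 3.1 with $a=\alpha_{j-1}$, $b=\alpha_j$, $\Gamma=\Gamma_{j-1}$ and $v=(y_j^n,C^{M_{j-1}})$. Here $h(x^n|v)$ is finite because the descriptions take finitely many values.

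Drop the nonnegative second term of (8), sum over $l\in G_j$, and insert (9) and (10). This yields

$$
n\alpha_j\sum_{l\in G_j}R_l\ \ge\ n\alpha_jF_j+\delta_{j-1}-\delta_j. \tag{11}
$$

Lemma A.2 also gives $nR_1\ge I(C_1;x^n)\ge\frac n2\log(|K_x|/|D_1|)$. Adding $\alpha_0$ times this inequality to the sum of (11) over $j$, we obtain

$$
n\sum_{l=1}^L\beta_lR_l\ge nF(Q)-\delta_J.
$$

It remains to show that $\delta_J\le0$. Let $S=S_J(D_0)=\Gamma_J/\alpha_J$ and $\hat x[m]=\mathbb E[x[m]|C^L]$. The estimate $S\big(D_0^{-1}\hat x[m]+H_J^ty_J[m]\big)$ of $x[m]$ has error

$$
SD_0^{-1}(x[m]-\hat x[m])-SH_J^t\tilde z_J[m].
$$

The two terms are independent, so by (1) the average error covariance is at most $S(D_0^{-1}+Q_J)S=S$. Lemma A.2 gives $h(x^n|y_J^n,C^L)\le g(S)$, that is, $\delta_J\le0$.

The bound is linear in the rates, so it extends from achievable vectors to all of $\mathcal R$. ∎

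## IV. Proof of Theorem 2.3

We build a test channel that loses arbitrarily little in the preceding argument. Keep the single-letter observations (7), with noises independent of the test channel, and put $A_j=S_j(K_x)=\mathrm{Cov}[x|y_j]$. By Lemma A.3,

$$
\mathrm{Cov}[x|y_j,u^l]^{-1}=\mathrm{Cov}[x|u^l]^{-1}+Q_j. \tag{12}
$$

We use two lemmas. The first gives the first-order conditions for a small perturbation of $F$.

**Lemma 4.1.** *For each $\theta\in(0,1)$, there are $Q\in\mathcal Q$ and $\Lambda\succeq0$ such that $\Lambda Q_J=0$ and*

$$
\frac{\Gamma_{j-1}}{\alpha_j}-\sum_{l\in G_j}\big[A_j-S_j(D_l)\big]=
\begin{cases}\Gamma_j/\alpha_j,&j<J,\\ \theta S_J(D_0)+\Lambda,&j=J.\end{cases} \tag{13}
$$

*Proof.* The proof is in Appendix B.

The second shows that each bracket in (13) is the covariance removed by one more description.

**Lemma 4.2.** *Let $u^{l-1}$ be a Gaussian test channel, possibly empty, and let $\Sigma=\mathrm{Cov}[x|y_j,u^{l-1}]$. Suppose that $0\prec D\prec K_x$ and that*

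$$
\Sigma':=\Sigma-[A_j-S_j(D)]\succ0.
$$

*Then the test channel can be extended by a vector $u_l$ with*

$$
\mathrm{Cov}[x|u_l]=D,\qquad I(u_l;u^{l-1}|y_j)=0,\qquad \mathrm{Cov}[x|y_j,u^l]=\Sigma'.
$$

*Proof.* The proof is in Appendix C.

Fix $\theta$, and take $Q$ and $\Lambda$ from Lemma 4.1. We first construct $u_1,\dots,u_{L-1}$ in order, in such a way that at the start of group $j$,

$$
\mathrm{Cov}[x|y_j,u^{M_{j-1}}]=\Gamma_{j-1}/\alpha_j. \tag{14}
$$

For $j=1$, this is the definition of $\Gamma_0$. Given (14), apply Lemma 4.2 with $D=D_l$ to each $l\in G_j$ with $l<L$. The brackets in (13) are positive definite, so every $\Sigma'$ that occurs dominates the right side of (13) and is positive definite. If $j<J$, the group ends with

$$
\mathrm{Cov}[x|y_j,u^{M_j}]=\Gamma_j/\alpha_j. \tag{15}
$$

By (12) and (4),

$$
\mathrm{Cov}[x|y_{j+1},u^{M_j}]^{-1}=\alpha_j\Gamma_j^{-1}-(Q_j-Q_{j+1})=\alpha_{j+1}\Gamma_j^{-1},
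$$

which is (14) for the next group.

The last description absorbs $\Lambda$. With $\Sigma=\mathrm{Cov}[x|y_J,u^{L-1}]\preceq A_J$, the case $j=J$ of (13) reads

$$
S_J(D_L)-\Lambda=\theta S_J(D_0)+A_J-\Sigma\succ0.
$$

Since $(S_J(D_L)-\Lambda)^{-1}-Q_J\succeq D_L^{-1}$, there is a matrix $0\prec D_L'\preceq D_L$ with $S_J(D_L')=S_J(D_L)-\Lambda$. The identity $(I+DQ_J)^{-1}=I-S_J(D)Q_J$ and the relation $\Lambda Q_J=0$ show that

$$
|I+D_L'Q_J|=|I+D_LQ_J|. \tag{16}
$$

Lemma 4.2 with $D=D_L'$ now provides $u_L$ with

$$
\mathrm{Cov}[x|y_J,u^L]=\theta S_J(D_0)=\theta\,\Gamma_J/\alpha_J. \tag{17}
$$

By (12), $\mathrm{Cov}[x|u^L]^{-1}=\theta^{-1}(D_0^{-1}+Q_J)-Q_J\succeq D_0^{-1}$. All distortion constraints therefore hold, and the rates (3) belong to $\mathcal R$.

We next evaluate these rates. Given $x$, the observation $y_j$ is independent of $u^L$, so $R_l=I(u_l;x,y_j,u^{l-1})$. For $l\in G_j$, expand this as in (8). The second term vanishes by construction, and we get

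$$
R_l=\frac12\log\frac{|I+K_xQ_j|}{|I+D_lQ_j|}+h(x|y_j,u^{l-1})-h(x|y_j,u^l),
$$

where (16) is used for $l=L$. Also $R_1=\frac12\log(|K_x|/|D_1|)$. Summing as in (2), with the covariances (14), (15) and (17), gives

$$
\sum_{l=1}^L\beta_lR_l=F(Q)+\frac{N\alpha_J}2\log\frac1\theta. \tag{18}
$$

Finally, (12) and (15) imply that for $j<J$,

$$
0\prec\mathrm{Cov}[x|u^{M_j}]^{-1}=\alpha_j\Gamma_j^{-1}-Q_j=\frac{\alpha_{j+1}Q_j-\alpha_jQ_{j+1}}{\alpha_j-\alpha_{j+1}}.
$$

Thus $Q_1/\alpha_1\succ\dots\succ Q_J/\alpha_J\succeq0$. Replacing $Q_J$ by $Q_J+\epsilon I$ gives a point of $\mathcal B$ for all small $\epsilon>0$, so $F(Q)\le\sup_{\mathcal B}F$ by continuity. Letting $\theta\uparrow1$ in (18), we conclude that

$$
\min_{\mathcal R}\sum_{l=1}^L\beta_lR_l\le\sup_{\mathcal B}F\le\sup_{\mathcal Q}F.
$$

By Theorem 2.2, both inequalities are equalities. ∎

## V. Conclusion

The outer bound of Zhang, Kleijn and Østergaard follows from Shannon's EPI, applied once to a posterior law at each change of weight. Equality in the vector EPI requires proportional covariances, which is why [4] avoided it. Here the two covariances are $\Gamma_j/\alpha_{j+1}$ and $\Gamma_j/(\alpha_j-\alpha_{j+1})$, so the test channel obtained from the first-order conditions meets this requirement automatically. The bound therefore gives the whole rate region in every dimension whenever $D_l\prec K_x$ for $1\le l\le L$.

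## Appendix A: Useful Standard Lemmas

**Lemma A.1** (Shannon's EPI [15, Theorem 17.7.3]). *If $p$ and $z$ are independent random vectors in $\mathbb R^d$ with densities, finite entropies and finite second moments, then*

$$
e^{2h(p+z)/d}\ge e^{2h(p)/d}+e^{2h(z)/d}.
$$

We use this only for Gaussian $z$.

**Lemma A.2** (Maximum entropy). *Let $e[m]=p[m]-\hat p[m]$, where each $\hat p[m]$ is a function of $v$. If $\frac1n\sum_m\mathbb E\big[e[m]e[m]^t\big]\preceq D$ with $D\succ0$, then $h(p^n|v)\le\frac n2\log|2\pi eD|$.*

This follows from $h(p^n|v)\le\sum_mh(e[m])$, the Gaussian bound [15, Theorem 8.6.5], and the concavity and monotonicity of $\log|\cdot|$.

**Lemma A.3** (Gaussian conditioning). *If $x\sim\mathcal N(0,K)$ and $w\sim\mathcal N(0,W)$ are independent, with $K,W\succ0$, then for every matrix $H$ of compatible size,*

$$
\mathrm{Cov}[x|Hx+w]=K-KH^t(HKH^t+W)^{-1}HK=(K^{-1}+H^tW^{-1}H)^{-1}.
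$$

## Appendix B: Proof of Lemma 4.1

We maximize $\Phi(Q)=2F(Q)-(1-\theta)\alpha_J\log|D_0^{-1}+Q_J|$ over $\mathcal Q$. Put $P=K_x^{-1}+Q_1$. Up to an additive constant, $\Phi$ equals

$$
\begin{aligned}
&\sum_{j=1}^J\alpha_j\sum_{l\in G_j}\log\frac{|K_x^{-1}+Q_j|}{|D_l^{-1}+Q_j|}
+\sum_{j=1}^{J-1}(\alpha_j-\alpha_{j+1})\log\frac{|Q_j-Q_{j+1}|}{|P|}\\
&\qquad+\theta\alpha_J\log\frac{|D_0^{-1}+Q_J|}{|P|}-(1-\theta)\alpha_J\log|P|.
\end{aligned}
$$

Every term is bounded above on $\mathcal Q$. Indeed, the terms in the two sums are nonpositive, and $P\succeq K_x^{-1}$. Moreover, $D_0^{-1}+Q_J\preceq cP$ for any $c\ge1$ with $D_0^{-1}\preceq cK_x^{-1}$.

On a superlevel set of $\Phi$, every term is therefore also bounded below. The last term then bounds $|P|$. Since $P\succeq K_x^{-1}$, this bounds $P$ and hence every $Q_j$. The second sum keeps each $|Q_j-Q_{j+1}|$ away from zero. So the superlevel sets are compact subsets of $\mathcal Q$, and $\Phi$ has a maximizer $Q$.

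The gradient of $\log|M|$ is $M^{-1}$. Hence the gradient of $\Phi$ with respect to $Q_j$ is

$$
\alpha_j\sum_{l\in G_j}\big[A_j-S_j(D_l)\big]-\Gamma_{j-1}+\Gamma_j,
$$

with $\theta\Gamma_J$ in place of $\Gamma_J$ when $j=J$. At the maximizer it vanishes for $j<J$, because the constraints on those $Q_j$ are open. Call its value for $j=J$ the matrix $-\alpha_J\Lambda$. This gives (13).

We may add any small positive semidefinite matrix to $Q_J$, so $\Lambda\succeq0$. We may also replace $Q_J$ by $(1\pm\epsilon)Q_J$, so $\operatorname{tr}(\Lambda Q_J)=0$. Both matrices are positive semidefinite, and therefore $\Lambda Q_J=0$. ∎

## Appendix C: Proof of Lemma 4.2

Write $A=A_j$ and $K=(D^{-1}-K_x^{-1})^{-1}\succ0$. Then

$$
S_j(D)=(A^{-1}+K^{-1})^{-1}=A-A(A+K)^{-1}A,
$$

so $\Sigma'=\Sigma-A(A+K)^{-1}A$. Let $W$ be the covariance of $(w_1,\dots,w_{l-1})$, and put $T=(I,\dots,I)W^{-1}(I,\dots,I)^t$, with $T=0$ if $l=1$. By Lemma A.3, $\Sigma^{-1}=A^{-1}+T$.

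Give $w_l$ the covariance $K$ and the cross-covariances $\mathbb E[w_lw_k^t]=-A$ for $k<l$. The enlarged noise covariance is positive definite if and only if its Schur complement

$$
K-ATA=A+K-A\Sigma^{-1}A
$$

is positive definite. This matrix and $\Sigma'$ are the two Schur complements of

$$
\begin{pmatrix}\Sigma&A\\A&A+K\end{pmatrix},
$$

whose diagonal blocks are positive definite. Since $\Sigma'\succ0$, the extension is a valid test channel. Lemma A.3 gives $\mathrm{Cov}[x|u_l]=D$.

Given $y_j$, the cross-covariance of $u_l$ and $u_k$ is $A-A=0$ for each $k<l$. Thus $u_l$ is conditionally independent of $u^{l-1}$. Its conditional covariance is $A+K$, and its conditional cross-covariance with $x$ is $A$. Observing it therefore reduces $\Sigma$ by $A(A+K)^{-1}A$, which leaves $\Sigma'$. ∎
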